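# An elementary proof of the jump theorem for positive co-degree density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Halfpap, Lidický and Palmer proved that the positive co-degree density of every family of $r$-graphs lies in $\{0,\frac1r\}\cup[\frac2{2r-1},1]$, and characterised the families of density $0$ and $\frac1r$. Their proof rests on the hypergraph removal lemma. We give a one-page proof that uses only counting and convexity and yields polynomial error terms. We also show that $\frac{2}{2r-1}$ is attained for every $r$, and give short computer-free proofs of the four exact density theorems of the same paper.

## 1. Introduction

Let $H$ be an $r$-graph. A vertex $x$ *extends* an $(r-1)$-set $S$ if $S\cup\{x\}$ is an edge. Write $N(S)$ for the set of such vertices, and call $S$ *covered* if $N(S)\ne\emptyset$. The *minimum positive co-degree* $\delta^+(H)$ is the minimum of $|N(S)|$ over covered sets $S$; it is $0$ if $H$ has no edges.

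For a possibly infinite family $\mathcal F$ of $r$-graphs, let $\mathrm{co^+ex}(n,\mathcal F)$ be the maximum of $\delta^+(H)$ over $\mathcal F$-free $r$-graphs on $n$ vertices, with $\max\emptyset=0$. The *positive co-degree density* is
$$\gamma^+(\mathcal F)=\lim_{n\to\infty}\mathrm{co^+ex}(n,\mathcal F)/n .$$
The limit exists [4, 7], although none of our estimates uses this fact.

A *blow-up* of $G$ replaces each vertex by a class of vertices, and each edge by all transversals of the corresponding classes. We write $G[t]$ when all classes have size $t$.

Let $E$ be a single $r$-edge, so that the $r$-partite $r$-graphs are the subgraphs of blow-ups of $E$. Let $T=T^r$ be the $r$-graph with $r+1$ vertices and three edges. It consists of a *stem* of $r-2$ vertices and a *base* of three vertices, and each edge is the stem together with two base vertices.

The following is the main theorem of [1], with error terms added.

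**Theorem 1.** *Let $r\ge2$ and let $\mathcal F$ be any family of $r$-graphs. There is $c=c(\mathcal F)>0$ such that the following hold.*

*(a) If some member of $\mathcal F$ is $r$-partite, then $\mathrm{co^+ex}(n,\mathcal F)=O(n^{1-c})$.*

*(b) If no member is $r$-partite, but some member lies in a blow-up of $T$, then*
$$\lfloor n/r\rfloor\le \mathrm{co^+ex}(n,\mathcal F)\le n/r+O(n^{1-c}).$$

*(c) If no member lies in a blow-up of $T$, then $\mathrm{co^+ex}(n,\mathcal F)\ge 2\lfloor n/(2r-1)\rfloor$.*

Exactly one of the three cases applies to each family. So $\gamma^+(\mathcal F)=0$ precisely in case (a), $\gamma^+(\mathcal F)=\frac1r$ precisely in case (b), and otherwise $\gamma^+(\mathcal F)\ge\frac2{2r-1}$. In particular, every $\alpha\in[0,\frac2{2r-1})$ is a *jump*: some interval $(\alpha,\alpha+\varepsilon)$ contains no density. This is the full statement of [1, Theorem 2.1].

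### Previous proofs

Halfpap, Lemons and Palmer [4] proved the jump from $0$ to $\frac1r$. Balogh, Halfpap, Lidický and Palmer [1] proved the second jump by finding one copy of $T$ and invoking the blow-up invariance of $\gamma^+$ from [4]. That result is derived from the hypergraph removal lemma, a clean-up lemma that restores the co-degree condition after edges are deleted, a general supersaturation theorem, and Erdős's theorem on complete partite hypergraphs [3].

One could instead obtain supersaturation from Pikhurko's sampling argument [7], which uses the Kruskal–Katona theorem and Azuma's inequality. Luo [5] recently reproved $\gamma^+(T)=\frac1r$, but also relies on [4] to pass to blow-ups.

### What is new

**Section 2 is a complete proof of Theorem 1, and its only outside ingredient is Jensen's inequality.** It needs no removal lemma, clean-up, concentration inequality or general supersaturation theorem. It also replaces the $o(n)$ errors of [1] by $O(n^{1-c})$.

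The point is to count homomorphisms from $E$ and $T$ directly, after which the co-degree condition never has to be preserved or repaired. The individual steps have antecedents. Lemma 2 streamlines the edge count in [4], and extends to all $r$ the count of copies of $T^3$ given there. Lemma 3 is the classical convexity argument behind [3]. The constructions are those of [1, 4].

The later sections are supplements and are not needed for Theorem 1. Section 3 shows that a finite family attains $\frac2{2r-1}$ for every $r$. This was asked in [1] and answered there for $r=3$. Section 4 gives short proofs of the four exact density theorems of [1].

## 2. Proof of Theorem 1

A *homomorphism* from $G$ to $H$ is a map $V(G)\to V(H)$ that sends every edge onto an edge. Let $p(G,H)$ be the probability that a uniformly random map is a homomorphism.

**Lemma 2.** *If $H$ has $n$ vertices and $\delta^+(H)=\alpha n>0$, then*
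$$p(E,H)\ge\alpha^r\qquad\text{and}\qquad \binom r2\,p(T,H)\ge\alpha^r(r\alpha-1).$$

*Proof.* Fix an edge $u_1\dots u_r$ and replace its vertices one at a time: for $i=1,\dots,r$, choose
$$x_i\in N(x_1\dots x_{i-1}u_{i+1}\dots u_r).$$
This $(r-1)$-set lies in the previous edge, so there are at least $\alpha n$ choices. Hence there are at least $(\alpha n)^r$ ordered edges $(x_1,\dots,x_r)$.

Given an ordered edge $e=(x_1,\dots,x_r)$, put $N_i=N(e-x_i)$. By inclusion–exclusion,
$$\sum_{i<j}|N_i\cap N_j|\ \ge\ \sum_i|N_i|-n\ \ge\ (r\alpha-1)n .$$
A vertex $y$ lies in $N_i\cap N_j$ exactly when $e$, $e-x_i+y$ and $e-x_j+y$ form a copy of $T$. So for each fixed $i<j$, the sum of $|N_i\cap N_j|$ over all ordered edges is $p(T,H)\,n^{r+1}$. Summing the displayed inequality over all ordered edges gives the second bound. ∎

**Lemma 3.** *If $G$ has $g$ vertices and $H$ is a $G[t]$-free $r$-graph on $n$ vertices, then $p(G,H)^{t^g}\le (gt)^2/n$.*

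*Proof.* Let $G'$ be obtained from $G$ by replacing one vertex $v$ with $t$ copies. Map the vertices other than $v$ at random, and let $Z$ be the conditional probability that a random image of $v$ completes a homomorphism from $G$. The copies of $v$ are mapped independently, and no edge contains two of them. Therefore
$$p(G',H)=\mathbb E[Z^t]\ \ge\ (\mathbb E Z)^t=p(G,H)^t .$$
Doing this for each of the $g$ original vertices gives $p(G[t],H)\ge p(G,H)^{t^g}$. On the other hand, no homomorphism from $G[t]$ to $H$ is injective, and a random map fails to be injective with probability at most $\binom{gt}2/n$. ∎

**Upper bounds.** Let $H$ be $\mathcal F$-free with $n$ vertices and $\delta^+(H)=\alpha n>0$.

If some member of $\mathcal F$ lies in $E[t]$, the two lemmas give $\alpha^r=O(n^{-1/t^r})$. This proves (a).

If some member lies in $T[t]$ and $\alpha>\frac1r$, they give
$$r^{-r}(r\alpha-1)\le\binom r2p(T,H)=O(n^{-1/t^{r+1}}).$$
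This proves the upper bound in (b).

**Lower bounds.** If no member of $\mathcal F$ is $r$-partite, the balanced $n$-vertex blow-up of $E$ is $\mathcal F$-free and has $\delta^+=\lfloor n/r\rfloor$.

In case (c), every blow-up of $T$ is $\mathcal F$-free. Put $s=\lfloor n/(2r-1)\rfloor$. Take an $n$-vertex blow-up whose three base classes have size at least $s$ and whose $r-2$ stem classes have size at least $2s$. The neighbourhood of a covered set is either one stem class or the union of two base classes, so $\delta^+\ge2s$. This completes the proof of Theorem 1. ∎

## 3. The theorem is sharp for every $r$

**Proposition 4.** *Let $\mathcal F_r$ consist of the $r$-graphs on at most $r+2$ vertices that lie in no blow-up of $T$. Then $\gamma^+(\mathcal F_r)=\frac2{2r-1}$.*

*Proof.* The lower bound is Theorem 1(c). For the upper bound, let $H$ be $\mathcal F_r$-free with $n$ vertices and $\delta=\delta^+(H)>n/r$. By Lemma 2 it contains a copy of $T$, say on the vertex set $W$.

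For each vertex $x$ of $H$, the subgraph induced on $W\cup\{x\}$ has a homomorphism $\varphi_x$ to this copy. Any two vertices of $T$ lie in a common edge, so $\varphi_x$ restricts to an automorphism of $T$. We may therefore take it to be the identity on $W$.

Let $n_w$ be the number of vertices $x$ with $\varphi_x(x)=w$. If $x$ extends $S\subset W$ in $H$, then $\varphi_x(x)$ extends $S$ in $T$. Hence $n_w\ge\delta$ for each stem vertex $w$, and $n_a+n_b\ge\delta$ for any two base vertices $a,b$. Summing gives $n\ge(r-2)\delta+\frac32\delta$, as required. ∎

## 4. The four exact densities

Now let $r=3$. The *link* of a vertex is the graph of pairs that it extends. Let $K_4^3$ be the complete 3-graph on four vertices. Let $J_k$ be obtained from the graph $K_k$ by adding one new vertex, its *centre*, to every edge. Put
$$F_{3,2}=\{123,124,125,345\},$$
$$F_{4,2}=\{123,124,134,156,256,356,456\},$$
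$$F_1=\{125,135,235,126,146,246,347\}.$$

**Theorem 5** ([1, Theorems 2.2–2.5]).

1. $\gamma^+(F_{4,2})=\frac35$.
2. $\gamma^+(\{K_4^3,F_{3,2},J_k\})=\frac{k-2}{2k-3}$ *for every $k\ge4$.*
3. $\gamma^+(J_4)=\frac47$.
4. $\gamma^+(F_1)=\frac25$.

In [1], parts 1 and 3 use computer-assisted flag algebra calculations and the induced removal lemma. Part 2 is an induction with a six-case base, and part 4 uses the removal lemma and several pages of cases. Luo [5] has since proved a generalisation of part 3 without a computer. For that part we use his double count, and supply a short proof of the special case of his weighted inequality that it needs.

Our upper bounds in parts 1–3 hold for every $n$ with no error term. We do not reprove the asymptotic uniqueness of the extremal constructions or the non-sharp numerical bounds in [1].

### Lower bounds

We use the constructions of [1, 4]. In each of $F_{4,2}$, $K_4^3$, $F_{3,2}$ and $J_k$, all pairs are covered. Such a 3-graph lies in a blow-up of $G$ only if it lies in $G$.

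1. Take balanced blow-ups of the complete 3-graph on five vertices.
2. Blow up $J_{k-1}$ with weight $k-2$ on the centre and weight $1$ on each other vertex. Neither $K_4^3$ nor $F_{3,2}$ lies in $J_{k-1}$, since neither has a vertex common to all its edges.
3. Take balanced blow-ups of the 3-graph of linearly independent triples in $\mathbb F_2^3\setminus\{0\}$. Its links are 3-partite, and every pair has four neighbours.
4. A homomorphism $F_1\to T^3$ would send both $123$ and $124$ onto the base. It would then identify $3$ and $4$, which lie in a common edge. So Theorem 1(c) applies.

In the upper bounds below, $H$ has $n$ vertices and $\delta=\delta^+(H)$.

### Upper bound in part 1

We must find a copy of $T^3$ inside the neighbourhood of a pair. (Passing to a neighbourhood is also used in [2, 4].)

Suppose $\delta>3n/5$. Take an edge $uva$ and put $X=N(uv)$. Since $\delta>n/2$, we can choose $b\in X\cap N(ua)$ and then $c\in X\cap N(ab)$. Thus $abc$ is an edge inside $X$.

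Each of $N(ab),N(ac),N(bc)$ has at least $\delta+|X|-n$ vertices in $X$. This exceeds $|X|/3$, because $3\delta+2|X|\ge5\delta>3n$. So some $x\in X$ lies in two of these sets. Then $a,b,c,x$ span a copy of $T^3$ in $N(uv)$, which gives $F_{4,2}$. ∎

### Upper bound in part 2

Let $H$ be $\{K_4^3,F_{3,2},J_k\}$-free. We may assume $\delta>n/3$, so by Lemma 2 the link of some vertex $v$ contains a triangle. Extend it to a maximal clique $Q$ of that link, and put $m=|Q|$. Then $3\le m\le k-1$. Call the pairs $vq$ with $q\in Q$ *spokes*, and the pairs inside $Q$ *rims*.

Suppose that $x$ extends both a spoke $vq$ and a rim $ab$. Then $q\in\{a,b\}$, since otherwise $vqa,vqb,vqx,abx$ form $F_{3,2}$. Also, $x$ cannot extend both $va$ and $vb$, since this gives $K_4^3$. So $x$ extends exactly one spoke, say $va$, and every rim it extends contains $a$. It cannot extend a second rim $ac$, since then $axv,axb,axc,vbc$ form $F_{3,2}$. Thus $x$ extends just one spoke and one rim.

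Now take all $m$ spokes and any $m-1$ rims. By maximality of $Q$, no vertex extends all the spokes. Hence every vertex extends at most $m-1$ of these $2m-1$ covered pairs, and
$$\delta\le\frac{m-1}{2m-1}\,n\le\frac{k-2}{2k-3}\,n. \qquad ∎$$

### Upper bound in part 3

We identify a graph with its adjacency matrix.

**Lemma 6** (a special case of Luo's inequality [5]). *If $R$ and $B$ are triangle-free graphs on the same set $X$, then*
$$\sum_{x,y\in X}\frac1{1+R(x,y)+B(x,y)}\ge\frac7{12}|X|^2 .$$

*Proof.* Let $U=R\cup B$. Each summand equals $1-\frac16(2U+R+B)(x,y)$. For a graph $G$ and a probability vector $w$ on $X$, write $G(w)=\sum_{x,y}G(x,y)w_xw_y$. It suffices to prove that
$$2U(w)+R(w)+B(w)\le\tfrac52\quad\text{for all }w.$$

Following Motzkin and Straus [6], take a maximiser $w$ with smallest support $S$. If two vertices of $S$ were non-adjacent in $U$, the left side would change linearly as weight moves between them, and we could shrink $S$. So $S$ is a clique of $U$, and $U(w)=1-\sum_x w_x^2\le1-1/|S|$. The same argument applied to a single triangle-free graph shows that $R(w),B(w)\le\frac12$ for every $w$.

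If $|S|\le4$, the left side is at most $\frac32+\frac12+\frac12$.

Suppose $|S|\ge5$. No vertex has three $R$-neighbours in $S$, since they would form a triangle in $B$, and the same holds with $R$ and $B$ exchanged. So $|S|=5$, and no pair in $S$ belongs to both graphs. The left side is then $3U(w)\le\frac{12}5$. ∎

Let $H$ be $J_4$-free with $m>0$ edges. For each pair $ab$, the links $L_a$ and $L_b$ are triangle-free on $N(ab)$. For $c,x\in N(ab)$, the vertex $x$ extends exactly $1+L_a(c,x)+L_b(c,x)$ of the three pairs in the edge $abc$. Therefore
$$mn\ \ge\sum_{abc\in E(H)}|N(ab)\cup N(ac)\cup N(bc)|=\sum_{ab}\ \sum_{c,x\in N(ab)}\frac1{1+L_a(c,x)+L_b(c,x)}.$$
By Lemma 6, the right side is at least $\frac7{12}\sum_{ab}|N(ab)|^2\ge\frac7{12}\cdot3m\delta$. Hence $\delta\le4n/7$. ∎

### Upper bound in part 4

We pass through the same intermediate configurations as [1], but a single rule, $(*)$ below, replaces most of the cases.

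Suppose $\delta\ge(\frac25+\varepsilon)n$ for a fixed $\varepsilon>0$. Given $k$ covered pairs, call a vertex *rich* for them if it extends more than $2k/5$ of them. Summing co-degrees shows that at least $\varepsilon n$ vertices are rich.

We start with an arbitrary ordered edge and repeatedly choose an arbitrary vertex that is rich for a specified set of pairs. We stop as soon as the chosen vertices span a homomorphic image of $F_1$. We claim that this happens within four steps.

The claim suffices. Padding with arbitrary vertices and using Lemma 2, we obtain at least $(\varepsilon n)^7$ sequences $(x_1,\dots,x_7)$ that span a homomorphic image of $F_1$. So for some map $\varphi:V(F_1)\to\{1,\dots,7\}$, at least $(\varepsilon n/7)^7$ sequences make $u\mapsto x_{\varphi(u)}$ a homomorphism. Let $G$ be the image of $F_1$ under $\varphi$, viewed as a 3-graph on $\{1,\dots,7\}$. Then $p(G,H)\ge(\varepsilon/7)^7$. For large $n$, Lemma 3 gives $F_1\subseteq G[7]\subseteq H$.

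To prove the claim, suppose that we have not stopped after four steps. We work in the subgraph induced on the vertices chosen so far. Call a triple a *base* if it is a triangle in some link. Having no homomorphic image of $F_1$ means:

$(*)$ *If $xyz$ and $xyz'$ are bases, then $zz'$ is not covered.*

In particular, when all pairs are covered, distinct bases share at most one vertex. In that case no link has five edges on four vertices.

**Step 1.** Choose a vertex rich for the three pairs of the initial edge. This gives a copy of $T^3$, say with edges $abc,abd,acd$ and base $bcd$.

**Step 2.** Call $ab,ac,ad$ spokes and $bc,bd,cd$ rims. Choose $e$ rich for the three spokes and two of the rims. It extends at least three of these five pairs.

Suppose $e$ extends two spokes $ax,ay$, where $\{x,y,z\}=\{b,c,d\}$. Then $xye$ is a base, so by $(*)$ the vertex $e$ extends no pair containing $z$. It therefore extends $xy$. Now all triples in $\{a,x,y,e\}$ are both edges and bases, contradicting $(*)$.

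So $e$ extends exactly one spoke, which we relabel as $ab$, and at least two rims. It cannot extend both $bc$ and $bd$, since then $ace$ and $ade$ would be bases. After possibly exchanging $c$ and $d$, we have the edges
$$abc,\ abd,\ abe,\ acd,\ bce,\ cde .$$
All ten pairs are covered, and $bcd$ and $ace$ are bases.

**Step 3.** Choose $f$ rich for these ten pairs, so it extends at least five. These pairs cannot lie within four vertices. Hence $f$ is a new vertex, and all pairs of the six vertices are covered.

If $f$ extends two pairs $xy,xz$ of one of the six edges above, then $fyz$ is a base; call $yz$ *marked*. By $(*)$, the marked pairs are disjoint, and none lies in $bcd$ or $ace$. So they all lie in $\{ad,be\}$ or all lie in $\{ab,de\}$.

In the first case, $f$ extends at most one pair from each of
$$\{ab,ac,bc\},\quad\{cd,ce,de\},\quad\{ad,bd\},\quad\{ae,be\},$$
which is too few.

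In the second case, $f$ extends at most one pair from each of $\{ac,ad,cd\}$ and $\{bc,be,ce\}$. It therefore extends at least three of $ab,ae,bd,de$. Extending $ab$ together with $ae$ or $bd$ would mark $be$ or $ad$. So $f$ extends $ae,bd,de$ and one pair from each of the two triples.

Extending $cd$ or $ce$ would now mark $ce$ or $cd$. Extending $ad$ or $be$ would make $ade$ or $bde$ a base, contradicting $(*)$. Hence $f$ extends exactly the pairs of the 5-cycle
$$ac,\ cb,\ bd,\ de,\ ea,$$
and $abf$ is a base.

**Step 4.** We now have the eleven edges
$$abc;\qquad abd,\ bce,\ caf;\qquad abe,\ bcf,\ cad;\qquad cde,\ aef,\ bfd .$$
They are invariant under the permutation $(a\,b\,c)(d\,e\,f)$.

Choose $g$ rich for all fifteen pairs, so it extends at least seven. These cannot lie within five vertices, since deleting a vertex of least degree would leave at least five pairs on four vertices. So $g$ is new, and again all pairs are covered.

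If $g$ extended five pairs within $\{a,b,c,d,e\}$, Step 3 would make $abg$ a base. This is impossible because $abf$ is one. So $g$ extends $fx$ for at least three vertices $x$. Two of these, say $x$ and $y$, are adjacent on the 5-cycle, and then $gxy$ is a base.

Every pair of that cycle except $de$ lies in $ace$ or $bcd$. Thus $gde$ is a base. By symmetry $gef$ is also a base, contradicting $(*)$. ∎

## References

[1] J. Balogh, A. Halfpap, B. Lidický and C. Palmer, *Positive co-degree densities and jumps*, Innovations in Graph Theory 3 (2026), 1–36. We refer to the version arXiv:2412.08597.

[2] L. Bodnár, J. Gao, O. Pikhurko, M. Rong and S. Sun, *Strong non-principality of positive codegree Turán density*, arXiv:2606.20494.

[3] P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. 2 (1964), 183–190.

[4] A. Halfpap, N. Lemons and C. Palmer, *Positive co-degree density of hypergraphs*, arXiv:2207.05639.

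[5] H. Luo, *Positive codegree density of suspensions of graphs*, arXiv:2611.13380.

[6] T. S. Motzkin and E. G. Straus, *Maxima for graphs and a new proof of a theorem of Turán*, Canad. J. Math. 17 (1965), 533–540.

[7] O. Pikhurko, *On the limit of the positive $\ell$-degree Turán problem*, Electron. J. Combin. 30(3) (2023), Paper 3.25.
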